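\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\IF}{{\mathbb F}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\her}{\mathrm{h}}
\newcommand{\Cst}{\mathrm{C}^*}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\newcommand{\ip}[1]{\mathopen{\langle}#1\mathclose{\rangle}}
\newtheorem*{thmA}{Main Theorem A}
\newtheorem*{thmB}{Main Theorem B}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\title[Sums of squares and property (T)]{Sums of squares and property (T): all degrees and the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

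\begin{document}
\begin{abstract}
Ozawa proved that a finitely generated group has property (T) exactly when
$\Delta^2-\kappa\Delta$ is a sum of hermitian squares for some $\kappa>0$.
We determine the meaning of this condition in every degree $n$: it holds if and only if
every non-zero $n$-th cohomology class with orthogonal coefficients has a non-zero cup square.
Thus it characterizes vanishing of cohomology in all odd degrees, and we show that it does so
in no even degree. We also settle the case of the optimal constant in degree one.
Every $\kappa\in(0,1)$ is the spectral gap of a Kazhdan group for which
$\Delta^2-\kappa\Delta$ is not a sum of squares, and the gaps of infinite finitely presented
Kazhdan groups are exactly the left computably enumerable numbers in $(0,1)$.
\end{abstract}
\maketitle

\section{Introduction}
Kazhdan's property (T), for which we refer to \cite{bhv}, is a statement about all
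representations of a group, and yet it can be certified by a single identity.
Let $\mu$ be a symmetric probability measure on a group $\Gamma$ with finite generating
support, and put $\Delta_\mu=1-\mu\in\IR[\Gamma]$. The \emph{spectral gap}
$\kappa(\Gamma,\mu)$ is the infimum of the non-zero spectrum of $\Delta_\mu$ in the full
group $\Cst$-algebra $\Cst\Gamma$. Property (T) means that it is positive, or equivalently
that $H^1(\Gamma,\pi)=0$ for every orthogonal representation $\pi$.
Ozawa \cite{ozawa} proved that $\Delta_\mu^2-\kappa\Delta_\mu$ is a sum of hermitian squares
in $\IR[\Gamma]$ whenever $0<\kappa<\kappa(\Gamma,\mu)$, and in $\IQ[\Gamma]$ if
$\mu$ and $\kappa$ are rational. The computer proofs of property (T), such as
\cite{nt,kkn}, search for these identities. We answer two questions raised by this theorem:
what happens in higher degrees, and what happens at $\kappa=\kappa(\Gamma,\mu)$.

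Let $n\geq1$ and let $\Gamma$ be of type $FP_n$ over $\IR$. Fix an exact sequence
\[
F_n\to F_{n-1}\to\cdots\to F_0=\IR[\Gamma]\to\IR\to0
\]
ending with the augmentation. Here $F_k=\IR[\Gamma]^{m_k}$ is a left module of row vectors
and $F_k\to F_{k-1}$ is right multiplication by a matrix $D_k$.
The \emph{one-sided Laplacian} is
\[
\Delta=D_n^*D_n\in M_m(\IR[\Gamma]),\qquad m=m_{n-1}.
\]
For $n=1$, the column $D_1=(\sqrt{\mu(x)/2}\,(1-x))_x$ gives $\Delta=\Delta_\mu$.
For an orthogonal representation $\pi$, the cup product and the inner product
define the \emph{cup square} $H^n(\Gamma,\pi)\to H^{2n}(\Gamma,\IR)$.

\begin{thmA}
For $\Gamma$, $n$, and $\Delta$ as above, the following are equivalent.
\begin{enumerate}[$(1)$]
\item For some $\kappa>0$, the matrix $\Delta^2-\kappa\Delta$ is a sum of hermitian squares
in $M_m(\IR[\Gamma])$.
\item For every orthogonal representation $\pi$, every non-zero class in
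$H^n(\Gamma,\pi)$ has a non-zero cup square.
\end{enumerate}
If $n$ is odd, or if $H^{2n}(\Gamma,\IR)=0$, they are also equivalent to
\begin{enumerate}[$(1)$]
\setcounter{enumi}{2}
\item $H^n(\Gamma,\pi)=0$ for every orthogonal representation $\pi$.
\end{enumerate}
For every even $n$, some group satisfies $(1)$ but not $(3)$.
Moreover, if $(1)$ holds, then it holds for every $\kappa>0$ such that the spectrum of $\Delta$
in $M_m(\Cst\Gamma)$ lies in $\{0\}\cup(\kappa,+\infty)$, and the squares can be taken
over $\IQ[\Gamma]$ when $D_n$ and $\kappa$ are rational.
\end{thmA}

The case $n=1$ is Ozawa's theorem. Bader and Nowak \cite{bn} gave a criterion for (3)
in terms of the two-sided Laplacian, which needs finiteness in degree $n+1$; see also \cite{bs25}.
The closest earlier result is due to L\'opez Neumann and Nowak \cite{ln}.
They proved that (1) and (3) are equivalent for groups of type $F$ with
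$\mathrm{cd}_\IQ\Gamma<2n$, and under a technical hypothesis generalizing this one.
We use their correspondence between positive functionals and cocycles.
The new point is that the cup square is the exact obstruction to reversing it.

Now we return to degree one. An infinite Kazhdan group has $\kappa(\Gamma,\mu)\in(0,1)$,
as the regular representation shows. A real number is \emph{left-c.e.}\ if the set of
smaller rationals is computably enumerable. If $\Gamma$ is finitely presented and $\mu$
is rational, then $\kappa(\Gamma,\mu)$ is left-c.e., because Ozawa's rational identities can be
enumerated (cf.\ \cite{fnt}). It turns out that there is no other restriction on the gap, and
that Ozawa's theorem fails at the endpoint, whatever its value.

\begin{thmB}
For every $\kappa\in(0,1)$, there are an infinite group $\Gamma$ with property $\mathrm{(T)}$
and a finite symmetric generating set, with uniform measure $\mu$, such that
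$\kappa(\Gamma,\mu)=\kappa$ and $\Delta_\mu^2-\kappa\Delta_\mu$ is not a sum of hermitian
squares in $\IR[\Gamma]$. The group $\Gamma$ can be chosen finitely presented if and only if
$\kappa$ is left-c.e.
\end{thmB}

For the spectral radius of the regular representation, Kassabov and Pak \cite{kp}
found a continuum of values, and Bodart and Osin \cite{bo} found finitely presented groups
with a transcendental value. Main Theorem B has the following consequences. The second one
says that the finitely presented Kazhdan covers of Shalom \cite{shalom} cannot always preserve the gap.

\begin{cor}
Some finitely presented Kazhdan group has a spectral gap which is not computable, and hence
is transcendental. For some Kazhdan group $(\Gamma,\mu)$ with $\mu$ rational,
every finitely presented $(\tilde\Gamma,\tilde\mu)$ with $\tilde\mu$ rational which maps onto it
has a strictly smaller gap.
\end{cor}
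\begin{proof}
For the first assertion take $\kappa=\sum_{j\in K}2^{-j}$, where $K$ is a computably enumerable
set of positive integers which is not computable. For the second take a $\kappa$ which is not
left-c.e. Then $\kappa(\tilde\Gamma,\tilde\mu)$ is left-c.e.\ and at most $\kappa$.
\end{proof}

Our groups are built for the purpose, and we do not decide the endpoint question for
familiar groups such as $\mathrm{SL}_3(\IZ)$. Nor do we decide whether, for $n\geq2$,
a spectral gap of $\Delta$ is always witnessed by an identity of some other shape.

\section{Preliminary}
Let $W$ be a real vector space with an involution, and let $W^+$ be a cone in its hermitian
part $W^\her$. A linear functional is \emph{positive} if it is hermitian and non-negative on $W^+$.
We call $e\in W^+$ an \emph{order unit} if $W^\her=W^+-\IR_{\geq0}e$. In this case the
Hahn--Banach theorem gives the following (see Section 2 in \cite{ozawa}):
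if all positive functionals are non-negative at $a\in W^\her$, then
$a+\epsilon e\in W^+$ for every $\epsilon>0$.

Representations are orthogonal in Section~\ref{sec:A} and unitary elsewhere.
Complexification affects neither spectra nor vanishing of cohomology.
When a representation is fixed we often omit it from the notation, and write $P_Y$ for the
projection onto the vectors fixed by a subgroup $Y$. One has
$\kappa(\Gamma,\mu)=1-\sup_\pi\max\spec\pi(\mu)$, where $\pi$ ranges over the representations
without non-zero invariant vectors.

The next two lemmas are standard. The first belongs to the method of angles between
subgroups \cite{dj,ej}. The symbol $\IE$ denotes expectation.

\begin{lem}\label{lem:proj}
Fix a unitary representation of a group.
\begin{enumerate}[$(1)$]
\item Let $M$ be a subgroup which is a finite $\IF_p$-vector space, and let $N$ be a random
subspace of $M$. If each non-zero linear functional on $M$ vanishes on $N$ with probability
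at most $\eta$, then $\IE P_N\le P_M+\eta(1-P_M)$.
\item If $Y$ is generated by subgroups $Y_1,Y_2,Y_3$ with
$\|P_{Y_i}P_{Y_j}-P_{\ip{Y_i,Y_j}}\|\le1/4$ for $i\neq j$, then $1-P_Y\le2\sum_i(1-P_{Y_i})$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), evaluate both sides at the characters of $M$. For (2), put $Q_i=1-P_{Y_i}$.
On the orthogonal complement of the $\ip{Y_i,Y_j}$-invariant vectors one has
$P_{Y_i}+P_{Y_j}\le5/4$. Hence $(Q_i+Q_j)^2\geq\frac34(Q_i+Q_j)$, that is,
$Q_iQ_j+Q_jQ_i\geq-\frac14(Q_i+Q_j)$. So $Q=\sum_iQ_i$ satisfies $Q^2\geq Q/2$,
and its kernel is the range of $P_Y$.
\end{proof}

\begin{lem}\label{lem:amalgam}
Let $\xi$ be a $C$-invariant vector in a unitary representation of $G_1$, where $C$ is a
common subgroup of $G_1$ and $G_2$. Then $G_1*_CG_2$ has a unitary representation whose
restriction to $G_1$ contains the given one, and in which $G_2$ fixes $\xi$.
\end{lem}
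\begin{proof}
Define representations of $C$ by $K_1=\xi^\perp$ and
$K_j\oplus K_{j+1}=\mathrm{Ind}_C^{G_i}K_j$, where $i=2$ for odd $j$ and $i=1$ for even $j$.
On $\IC\xi\oplus\bigoplus_jK_j$, let $G_1$ act on $\IC\xi\oplus K_1$, $K_2\oplus K_3,\ldots$,
and let $G_2$ fix $\xi$ and act on $K_1\oplus K_2$, $K_3\oplus K_4,\ldots$.
The two actions agree on $C$.
\end{proof}

We use three further facts. Let $p>3$ be a prime, $\psi(t)=e^{2\pi it/p}$, and $\chi$ the
quadratic character of $\IF_p^\times$. By the Schwartz--Zippel lemma, a non-zero polynomial
of degree at most $3$ on a finite $\IF_p$-vector space vanishes with probability at most $3/p$.
By Weil's bound (Chapter II in \cite{schmidt}),
$|\sum_{c\neq0}\chi(c)\psi(h(c))|\le3\sqrt p$ for every $h\in\IF_p[t]$ of degree at most $3$.
Finally, every finitely generated recursively presented group embeds in a finitely presented
group on two generators \cite{higman,hnn}.

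\section{Proof of Main Theorem A}\label{sec:A}
Write $F=F_{n-1}$, $D=D_n$, and $Z=F_nD\subset F$. Put
\[
W=\operatorname{span}\{\xi^*\eta:\xi,\eta\in Z\}=D^*M_{m_n}(\IR[\Gamma])D,
\qquad W^+=\{\textstyle\sum_i\xi_i^*\xi_i:\xi_i\in Z\}.
\]
The following is known; cf.\ \cite{ozawa,mn,ln}.

\begin{lem}\label{lem:ou}
An element of $W$ is a sum of hermitian squares in $M_m(\IR[\Gamma])$ if and only if it
belongs to $W^+$. The element $\Delta$ is an order unit for $W$.
\end{lem}
\begin{proof}
Sums of hermitian squares of matrices are the same as sums $\sum_i\xi_i^*\xi_i$ with rows
$\xi_i\in F$. If such a sum lies in $W$, then $\sum_i(\xi_iD_{n-1})^*(\xi_iD_{n-1})=0$.
Taking the trace gives $\xi_iD_{n-1}=0$, so that $\xi_i\in Z$ by exactness.
For $n=1$, apply the augmentation instead.

The space $W^\her$ is spanned by the elements $\xi^*\eta+\eta^*\xi$ with $\xi=gd$ and
$\eta=g'd'$, where $g,g'\in\Gamma$ and $d,d'$ are rows of $D$. For these,
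\begin{equation}\label{eq:ou}
2\Delta\pm(\xi^*\eta+\eta^*\xi)
=(\xi\pm\eta)^*(\xi\pm\eta)+(\Delta-d^*d)+(\Delta-d'^*d')\in W^+.
\end{equation}
This proves the second assertion.
\end{proof}

For a representation $\pi$ on $K$, the space $H^n(\Gamma,\pi)$ is the quotient of
$\mathrm{Hom}_\Gamma(Z,K)$ by the coboundaries, which are the maps $\xi\mapsto\pi(\xi)v$
with $v\in K^m$.

\begin{lem}\label{lem:cup}
The class of $c\in\mathrm{Hom}_\Gamma(Z,K)$ has zero cup square if and only if there is a
linear functional $\phi$ on $W$ such that $\phi(\xi^*\eta)=\ip{c(\xi),c(\eta)}$ for all $\xi,\eta\in Z$.
\end{lem}
\begin{proof}
The complex $C=(0\to Z\to F_{n-1}\to\cdots\to F_0)$ is a resolution of $\IR$ of length $n$.
Hence $C\otimes_\IR C$, with the diagonal action, is a resolution of length $2n$.
Its terms of degree less than $2n$ are free, since each of their summands has a free tensor
factor. Therefore $H^{2n}(\Gamma,\IR)$ is the space of invariant bilinear forms on $Z\times Z$,
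modulo the sums of restrictions of invariant forms on $F\times Z$ and on $Z\times F$.

In this description the cup square is, up to sign, the class of the form $\ip{c(\cdot),c(\cdot)}$.
Indeed, let $f\colon C'\to C$ be a chain map from a free resolution which lifts the identity of $\IR$.
The pull-back of the form by $f\otimes f$ is the cocycle on $C'\otimes C'$ that defines
the cup square of $c\circ f_n$ (Section V.3 in \cite{brown}).

An invariant form $B$ on $F\times Z$ amounts to arbitrary linear functionals $B(e_i,\cdot)$
on $Z$, where $(e_i)$ is the basis of $F$. So it extends to an invariant form on $F\times F$,
and the same holds for forms on $Z\times F$. Thus the cup square is zero if and only if
$\ip{c(\cdot),c(\cdot)}$ extends to an invariant form on $F\times F$.
These forms are exactly the maps $(\xi,\eta)\mapsto\phi(\xi^*\eta)$, with $\phi$ a linear
functional on $M_m(\IR[\Gamma])$. Since every linear functional on $W$ extends to
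$M_m(\IR[\Gamma])$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Main Theorem A]
Assume (1), and let $c\in\mathrm{Hom}_\Gamma(Z,K)$ have zero cup square.
Let $u\in K^{m_n}$ be the column of values of $c$ on the rows of $D$.
By (1), the spectrum of $\pi(\Delta)$ lies in $\{0\}\cup[\kappa,+\infty)$, so $\pi(D)$ has
closed range. Adding a coboundary to $c$ adds an arbitrary element of this range to $u$.
We may therefore assume that $\pi(D)^*u=0$. The functional $\phi$ of Lemma~\ref{lem:cup}
is positive and satisfies $\phi(D^*aD)=\ip{\pi(a)u,u}$. By Lemma~\ref{lem:ou},
\[
0\le\phi(\Delta^2-\kappa\Delta)=\|\pi(D)^*u\|^2-\kappa\|u\|^2=-\kappa\|u\|^2 .
\]
Hence $c=0$, which proves (2).

Assume (2), and let $\phi$ be a positive functional on $W$. Then $\phi(\xi^*\eta)$ is an
invariant semi-inner product on $Z$. Separation and completion give a representation $\pi$
on a Hilbert space $K$ and an equivariant map $c\colon Z\to K$. By Lemma~\ref{lem:cup} and (2),
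$c$ is a coboundary. So there is $v\in K^m$ such that
\begin{equation}\label{eq:vector}
\phi(a)=\ip{\pi(a)v,v}\quad\mbox{for all }a\in W.
\end{equation}
Suppose that the spectrum of $\Delta$ accumulates at $0$. Then there are positive functionals
$\phi_k$ with $\phi_k(\Delta)=1$ and $\phi_k(\Delta^2)\to0$. They are pointwise bounded on $W$,
because $\Delta$ is an order unit. Applying \eqref{eq:vector} to a limit point gives
$\ip{\pi(\Delta)v,v}=1$ and $\pi(\Delta)v=0$, which is absurd.

Hence the spectrum lies in $\{0\}\cup(\kappa,+\infty)$ for some $\kappa>0$.
Given any such $\kappa$, the same holds for some $\kappa'>\kappa$.
By \eqref{eq:vector}, all positive functionals are non-negative at $\Delta^2-\kappa'\Delta$.
So $\Delta^2-\kappa''\Delta\in W^+$ for every $\kappa''<\kappa'$, and (1) holds for $\kappa$.

Suppose that $D$ and $\kappa$ are rational. Write $\Delta^2-\kappa''\Delta=\sum_i\xi_i^*\xi_i$
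with $\kappa<\kappa''<\kappa'$ and $\xi_i\in Z$. Each $\xi_i$ is a finite linear combination of
translates of rows of $D$, and we replace its coefficients with nearby rationals.
By \eqref{eq:ou}, the term $(\kappa''-\kappa)\Delta$ absorbs the error.
Thus $\Delta^2-\kappa\Delta$ is a non-negative real combination of squares of rational rows.
The weights solve a rational linear system, so they can be chosen rational, and
non-negative rationals are sums of rational squares.

Finally, all cup squares vanish if $H^{2n}(\Gamma,\IR)=0$. They also vanish if $n$ is odd,
since the cup product is graded commutative and the inner product is symmetric.
In these cases (2) is the same as (3). The assertion about even $n$ is the example below.
\end{proof}

\begin{exam}
Let $n$ be even and let $\Gamma=\mathrm{Sp}_{2g}(\IZ)$, which is of type $FP_\infty$,
with $g$ large. Bader and Sauer proved that $H^j(\Gamma,\pi)=0$ for $j<g$ when $\pi$ has no
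non-zero invariant vectors (\cite{bs23}, see Theorem 1 in \cite{bs25}). So
$H^n(\Gamma,\pi)=H^n(\Gamma,\IR)\otimes K^\Gamma$ for every representation $\pi$ on $K$.
By Borel \cite{borel}, the ring $H^*(\Gamma,\IR)$ agrees in degrees at most $2n$ with a
polynomial ring on generators of degrees $2,6,10,\ldots$. In particular
$H^n(\Gamma,\IR)\neq0$, and (3) fails. A non-zero class has the form $\sum_iy_i\otimes v_i$
with $y_i\neq0$ and $v_i$ orthonormal. Its cup square $\sum_iy_i^2$ is a sum of squares of
non-zero real polynomials, and so is non-zero. Hence (2) and (1) hold.
\end{exam}

\section{Proof of Main Theorem B}
To compute a spectral gap exactly, one has to know the extremal representations.
We first construct a Kazhdan group whose extremal representations contain arbitrary tuples of
unitary operators. A small perturbation of the measure then transfers the top of the spectrum
of any group ring element into the gap.

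\begin{prop}\label{prop:flat}
For every $r$, there are a finitely presented group $\Gamma_0$, elements
$g_1,\ldots,g_r\in\Gamma_0$, a symmetric probability measure $\mu_0\in\IQ[\Gamma_0]$,
and an algebraic number $\lambda\in(0,1)$ with the following properties.
\begin{enumerate}[$(1)$]
\item $\|\pi(\mu_0)\|\le\lambda$ for every unitary representation $\pi$ without non-zero
invariant vectors.
\item For any unitary operators $u_1,\ldots,u_r$ on a Hilbert space $K$, there is a unitary
representation $\pi$ on a Hilbert space containing $K$ such that $\pi(\mu_0)^2=\lambda^2$,
$\pi(g_i)|_K=u_i$, and the $\pi(g_i)$ satisfy all group relations that the $u_i$ satisfy.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a prime $p>31^2$ with $p\equiv2\pmod3$, say $p=971$. Let $\lambda<1$ be the maximum of
$|\IE_{t\in\IF_p}\psi(f(t))|$ over the polynomials $f$ of degree exactly $3$.
Parseval's identity for $\psi(t^3)$ shows that $\lambda\geq p^{-1/2}>31/p$.
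After translating $t$ and dropping the constant term, we may fix a maximizer
$f(t)=\alpha t^3+\beta t$. It is odd, so $\IE_t\psi(f(t))=\pm\lambda$.

\smallskip\noindent\emph{Step 1: the group.}
Let $R$ be the group algebra over $\IF_p$ of the free group on $s_0,\ldots,s_r$, and let
$V\subset R$ be the span of $1$ and the $s_i^{\pm1}$. Let $G=\mathrm{EL}_9(R)$ be the group
generated by the elementary matrices. Divide the indices into three blocks of size three,
numbered by $\IZ/3$. Let $X_i$ be the group of matrices $1+x$, where $x$ has entries in $V$
and is supported in the block $(i,i+1)$. The $X_i$ are finite $\IF_p$-vector spaces, and they
generate $G$ by the commutator relations of elementary matrices.

Let $A\subset G$ be a subgroup which is a finite $\IF_p$-vector space. We view its elements
as linear functions on the dual space $A^*$. The Fourier transform identifies $\IC[A]$ with
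the algebra of functions on $A^*$, sending $x\in A$ to $\psi\circ x$. Put
\[
\Phi(A)=\{\psi\circ h: h\mbox{ is a polynomial on $A^*$ of degree at most }3\}\subset\IC[G].
\]
This is a group of unitary elements of $\IC[G]$, which we identify with the vector space of
the polynomials $h$. It contains $A$ and the scalar $J=\psi(1)$. The assignment
$A\mapsto\Phi(A)$ respects inclusions and conjugation by $G$. Put $\Phi=\Phi(X_1)$.

Let $i\neq j$. Matrix multiplication shows that the elements $txt^{-1}$, with $x\in X_i$
and $t\in X_j$, generate a finite $\IF_p$-vector space $A_{ij}$, and that $t\mapsto txt^{-1}$
is an affine map. Hence, for $y\in\Phi(X_i)$,
\begin{equation}\label{eq:poly}
X_j\ni t\mapsto tyt^{-1}\in\Phi(A_{ij})\quad\mbox{is a polynomial map of degree at most }3.
\end{equation}
Also, $X_j$ normalizes $\Phi(A_{ij})$. So the groups $\ip{\Phi,X_2}$, $\ip{\Phi,X_3}$, and
$\ip{X_2,X_3}$ are finite.

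Take the free product of these three finite groups, and identify the two copies of each of
$\Phi$, $X_2$, and $X_3$. For every $b\in\mathrm{SL}_9(\IF_p)\subset G$, fix a word in
$X_1\cup X_2\cup X_3$ which represents it, and denote it again by $b$. Impose all relations
$bxb^{-1}=y$, with $x\in X_1$ and $y\in X_1\cup X_2\cup X_3$, that hold in $G$.
The result is a finitely presented group $\Gamma_0$ with a homomorphism $\iota$ into the
unitary group of $\IC[G]$. The three finite groups embed in $\Gamma_0$, the element $J$ is
central, and $\iota$ maps the subgroup $G_0=\ip{X_1,X_2,X_3}$ onto $G$.
By Whitehead's lemma, $\mathrm{diag}(s_0s_is_0^{-1}s_i^{-1},1,\ldots,1)$ belongs to $G$.
Let $g_i\in G_0$ be a preimage of it.

\smallskip\noindent\emph{Step 2: the measure.}
Let $\nu$ be the distribution of $\psi\circ f(x+a)\in\Phi$, where $x\in X_1$ and $a\in\IF_p$
are uniform and independent. It is symmetric, because $f$ is odd.

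For each $i\in\IZ/3$, choose independently and uniformly a pair of a non-zero column
$\xi_i\in\IF_p^9$ and a non-zero row $\eta_i\in\IF_p^9$, both supported in block $i$,
such that $\eta_i\xi_i=0$. Then $\eta_j\xi_i=0$ for all $i,j$. So we can choose
$b\in\mathrm{SL}_9(\IF_p)$ whose first three columns are the $\xi_i$, whose next three columns
are dual to the $\eta_i$, and whose last three columns lie in $\bigcap_i\ker\eta_i$.
For this random element $b$, and for all three $i$ at once,
\begin{equation}\label{eq:contain}
bX_1b^{-1}\supset N_i:=\{1+v\,\xi_i\eta_{i+1}:v\in V\}\subset X_i .
\end{equation}
This holds in $G$, and hence in $\Gamma_0$. We define $\mu_0=\IE\,b\nu b^{-1}$.

\smallskip\noindent\emph{Step 3: proof of $(2)$.}
Averaging over $a$ shows that $\iota(\nu)$ is the constant function $\pm\lambda$ on $X_1^*$.
Thus $\iota(\mu_0)=\pm\lambda$ in $\IC[G]$.
Let $H$ be the group generated by the $u_i$, embedded in $H'=H^{\IZ}\rtimes\IZ$ as the constant
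sequences. Send $s_0$ to the shift and $s_i$ to $(u_i^k)_{k\in\IZ}$, so that
$s_0s_is_0^{-1}s_i^{-1}$ goes to $u_i$. We obtain a homomorphism
$G\to G'=\mathrm{GL}_9(\IF_p[H'])$, which sends $\iota(g_i)$ to $\mathrm{diag}(u_i,1,\ldots,1)$.
These matrices generate a copy of $H$. Induce the representation $K$ from this copy to $G'$,
pull it back to $\IC[G]$, and compose with $\iota$. This is the required $\pi$.

\smallskip\noindent\emph{Step 4: the Fourier coefficients of $\nu$.}
The characters of $\Phi$ are given by linear functionals $\ell$ on the polynomials $h$.
One has $\hat\nu(\ell)=\IE_{x,a}\psi(\ell(f(x+a)))$, where
\[
\ell(f(x+a))=\alpha\bigl(\ell(1)a^3+3\ell(x)a^2+3\ell(x^2)a+\ell(x^3)\bigr)
+\beta\bigl(\ell(1)a+\ell(x)\bigr).
\]
If $\ell(1)\neq0$, this is a cubic polynomial in $a$, and so $|\hat\nu(\ell)|\le\lambda$.

We claim that $|\hat\nu(\ell)|\le7/p$ if $\ell(1)=0$ and $\ell\neq0$.
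By polarization, the polynomials $h$ are spanned by $1$ and the powers $x,x^2,x^3$ with $x\in X_1$.
So the numbers $\ell_k=\ell(x^k)$, $k=1,2,3$, all vanish with probability at most $3/p$.
Fix an $x$ for which they do not, replace it with $cx$, and average over
$c\in\IF_p^\times$ and $a\in\IF_p$. There are three cases.
\begin{itemize}
\item If $\ell_1\neq0$, the average over $a$ is a Gauss sum. It equals
$\gamma\chi(c)\psi(\alpha'c^3+\beta\ell_1c)$, where $\gamma$ and $\alpha'$ do not depend
on $c$ and $|\gamma|=p^{-1/2}$. By Weil's bound, the average over $c$ has modulus at most $3/(p-1)$.
\item If $\ell_1=0\neq\ell_2$, the average over $a$ is zero.
\item If $\ell_1=\ell_2=0\neq\ell_3$, the average is $-1/(p-1)$, because $c\mapsto c^3$ is
a bijection of $\IF_p^\times$.
\end{itemize}
Hence $|\hat\nu(\ell)|\le3/p+3/(p-1)\le7/p$.

\smallskip\noindent\emph{Step 5: proof of $(1)$.}
Fix a representation without non-zero invariant vectors. We may assume that $J$ acts as a scalar.
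If this scalar is not $1$, then $\|\mu_0\|\le\|\nu\|\le\lambda$ by Step 4.
If it is $1$, then Step 4 gives $\pm\nu\le P_\Phi+7/p$, and therefore
\[
\pm\mu_0\le S+7/p,\qquad\mbox{where }S=\IE\,bP_\Phi b^{-1}.
\]
Since $31/p<\lambda$, it remains to show that $\|S\|\le24/p$.

Let $i\neq j$, and let $Y=X_i$, or $Y=\Phi$ and $i=1$. We estimate the angle between $Y$ and
$X_j$ in the manner of \cite{ej,ck}. Let $M$ be the span of the subspaces $tYt^{-1}$, $t\in X_j$.
By \eqref{eq:poly} and the Schwartz--Zippel lemma, a non-zero functional on $M$ vanishes on
$tYt^{-1}$ with probability at most $3/p$. By Lemma~\ref{lem:proj}(1),
\[
P_{X_j}P_YP_{X_j}=P_{X_j}(\IE_tP_{tYt^{-1}})P_{X_j}\le P_{\ip{Y,X_j}}+3/p,
\]
that is,
\begin{equation}\label{eq:angle}
\|P_YP_{X_j}-P_{\ip{Y,X_j}}\|^2\le3/p<1/16.
\end{equation}
Put $Q_i=1-P_{X_i}$. Lemma~\ref{lem:proj}(2), applied to $G_0$ and to $\Gamma_0$, gives
\begin{equation}\label{eq:gap}
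1-P_{G_0}\le2(Q_1+Q_2+Q_3)\quad\mbox{and}\quad1\le2\bigl((1-P_\Phi)+Q_2+Q_3\bigr).
\end{equation}

The vectors $\xi_i$ and $\eta_{i+1}$ are independent, and each is uniform among the non-zero
vectors of its block. So a non-zero bilinear form vanishes at $(\xi_i,\eta_{i+1})$ with
probability at most $2/p$. Hence a non-zero functional on $X_i$ vanishes on $N_i$ with
probability at most $2/p$. By \eqref{eq:contain} and Lemma~\ref{lem:proj}(1),
$S\le\IE P_{N_i}\le P_{X_i}+(2/p)Q_i$. Thus $\|S^{1/2}Q_iS^{1/2}\|=\|Q_iSQ_i\|\le2/p$, and
the first inequality in \eqref{eq:gap} yields
\[
\|S^{1/2}(1-P_{G_0})S^{1/2}\|\le12/p.
\]
If $v$ is a $G_0$-invariant unit vector, then $\|Q_jP_\Phi v\|^2\le3/p$ for $j=2,3$, by
\eqref{eq:angle}. The second inequality in \eqref{eq:gap} gives $\|P_\Phi v\|^2\le12/p$.
Since $b\in G_0$, it follows that
\[
\|S^{1/2}P_{G_0}S^{1/2}\|=\|P_{G_0}SP_{G_0}\|=\|P_{G_0}P_\Phi P_{G_0}\|\le12/p.
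\]
Adding the last two estimates, we get $\|S\|\le24/p$.
\end{proof}

Next we prescribe the top of the spectrum of one fixed element. The idea of decomposing
elements of lamplighter group rings into operators on paths comes from work on the Atiyah
problem \cite{ds,grabowski}.

\begin{prop}\label{prop:top}
There are $d\geq1$ and a hermitian element $\zeta$, with coefficient sum zero, in the rational
group algebra of the free group of rank $d$, with the following property.
For every $z\in[\frac18,\frac14]$, the free group has an infinite quotient $H_z$ such that
$\max\spec\zeta=z$ in $\Cst H_z$. Defining relations of $H_z$ can be enumerated effectively
from an enumeration of the rationals greater than $z$.
\end{prop}
\begin{proof}
Let $L$ be the free group on $t_1,\ldots,t_{127}$, and put $w_j=j/128$.
For a positive word $\sigma=t_{j_1}\cdots t_{j_n}$, let $\sigma_k$ be its prefix of length $k$.
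Let $A_\sigma$ be the symmetric tridiagonal matrix of size $n+1$ with diagonal $(3,0,\ldots,0)$
and off-diagonal $(w_{j_1},\ldots,w_{j_n})$, and let $\rho(\sigma)$ be its largest eigenvalue.

Let $E=(\IZ/2)^7$, and number its characters $0,\ldots,127$, with $0$ the trivial one.
Put $B=\bigoplus_L(E\times E)$. A character of $B$ is a pair of functions
$\inn,\out\colon L\to\{0,\ldots,127\}$. We view elements of $\IQ[B]$ as functions on the dual
$\hat B$. In $B\rtimes L$, conjugation by $g\in L$ moves a condition at $h\in L$ to $gh$.
Let $q\in\IQ[B]$ be the indicator of the condition $\inn(1)=0$, and let $e_\sigma\in\IQ[B]$
be the indicator of
\[
\out(\sigma_{k-1})=j_k=\inn(\sigma_k)\quad\mbox{for }k=1,\ldots,n.
\]
Put $U=\sum_jt_j^{-1}e_{t_j}$ and $T=\sum_jw_jt_j^{-1}e_{t_j}$.

The group $\Lambda=\mathrm{SL}_3(\IF_2[t])$ has solvable word problem. It has property (T),
being a lattice in $\mathrm{SL}_3(\IF_2((t^{-1})))$ (see \cite{bhv}).
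Fix a symmetric probability measure $\theta\in\IQ[\Lambda]$ such that
$3\theta\le1+2P_\Lambda$ in every representation. Identify $B$ with a root subgroup
$(\IF_2[t],+)$ of $\Lambda$ by a computable isomorphism.
Let $B_z\subset B$ be generated by the copies of $E$ dual to the coordinates $\inn(\sigma)$,
for all positive words $\sigma$ with $\rho(\sigma)>3+z$. Define
\[
H_z=(B\rtimes L)*_{B_z}\Lambda\quad\mbox{and}\quad\zeta=3q\theta q+T+T^*-3 .
\]
The element $\zeta$ is defined over the finitely generated group $(B\rtimes L)*\Lambda$
and vanishes in the trivial representation. We lift it to a hermitian element over a free group.
The assertion about the relations holds because $\rho(\sigma)$ is computable from $\sigma$.

\smallskip\noindent\emph{Upper bound.}
Fix a representation of $H_z$ on $K$, and put $P=P_{B_z}$. Since $P_\Lambda\le P$,
one has $\zeta+3\le a$, where $a=q(1+2P)+T+T^*$.
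The partial isometry $t_j^{-1}e_{t_j}$ has its source inside the condition $\out(1)=j$ and
its range inside the condition $\inn(1)=j$. It follows that $\|T\|\le1$, $qU=qT=0$, and
\begin{gather*}
U^n=\sum_{|\sigma|=n}\sigma^{-1}e_\sigma,\qquad U^{*n}U^n=\sum_{|\sigma|=n}e_\sigma,\\
TU^{n-1}=U^nW_n,\qquad T^*U^n=U^{n-1}W_n,\qquad
\mbox{where }W_n=\sum_{|\sigma|=n}w_{j_n}e_\sigma .
\end{gather*}
In particular the $U^nq$, $n\geq0$, are partial isometries with mutually orthogonal ranges.
So $\Omega(v_n)_n=\sum_nU^nv_n$ defines a partial isometry $\Omega\colon\bigoplus_{n\geq0}qK\to K$.
It satisfies $a\Omega=\Omega A$, where $A$ is the symmetric tridiagonal operator matrix with
diagonal $(1+2P,0,0,\ldots)$ and off-diagonal $(W_1,W_2,\ldots)$.
On the orthogonal complement of the range of $\Omega$ one has $a=T+T^*\le2$.
Thus it suffices to prove that $A\le3+z$.

The entries of $A$ are Borel functions on $\hat B$, so we may check this at each point.
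Where $P=0$, one has $A\le1+2$. At a point where $P=1$, the words $\sigma$ with $e_\sigma=1$
are the prefixes of a single finite or infinite word. The non-empty ones have
$\inn(\sigma)\neq0$, and therefore $\rho(\sigma)\le3+z$. Since $A$ is a strong limit of the
matrices $A_\sigma\oplus0$, we get $A\le3+z$.

\smallskip\noindent\emph{Lower bound.}
Put $z_0=z$. Given $z_{n-1}\in[\frac18,\frac14]$, the interval
$z_{n-1}\cdot[3+z-\frac14,\,3+z-\frac18]$ lies in $(0,1)$ and has length at least $1/64$.
Consecutive squares $(j/128)^2$, $0\le j\le128$, differ by less than $1/64$.
So there are $j_n\in\{1,\ldots,127\}$ and $z_n\in[\frac18,\frac14]$ such that
$w_{j_n}^2=z_{n-1}(3+z-z_n)$. Put $u_0=1$ and $u_n=u_{n-1}z_{n-1}/w_{j_n}$. Then
\[
w_{j_n}u_{n-1}=(3+z-z_n)u_n\quad\mbox{and}\quad w_{j_{n+1}}u_{n+1}=z_nu_n .
\]
Hence $0<u_n\le u_{n-1}/2$, and $u$ is an eigenvector with eigenvalue $3+z$ of the
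tridiagonal matrix of the infinite word $t_{j_1}t_{j_2}\cdots$.
Let $\sigma_n$ be the prefixes of this word. Truncating $u$ gives a positive vector $u'$ with
$A_{\sigma_n}u'\le(3+z)u'$ entrywise. So $\rho(\sigma_n)\le3+z$ by the Perron--Frobenius theorem.

Define a character of $B$ by $\out(\sigma_{n-1})=j_n=\inn(\sigma_n)$ for all $n\geq1$, with all
other values $0$. It is trivial on $B_z$. Induce it to $B\rtimes L$, and let $\xi$ be the
canonical unit vector. By Lemma~\ref{lem:amalgam}, we can enlarge this to a representation
of $H_z$ in which $\theta\xi=\xi$. The vectors $U^n\xi$ are orthonormal, and
$v=\sum_nu_nU^n\xi$ satisfies $\zeta v=zv$.
\end{proof}

\begin{proof}[Proof of Main Theorem B]
We saw in Introduction that $\kappa$ must be left-c.e.\ if $\Gamma$ is finitely presented.
We first construct the examples with a rational measure, and make it uniform at the end.

Apply Proposition~\ref{prop:flat} with $r=d+2$, and view $\zeta$ as an element of
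$\IQ[\Gamma_0]$ through $g_1,\ldots,g_d$. One has $\mu_0^{2k}\to P_{\Gamma_0}$ in every
representation. Applied to $\ell^2(\Gamma_0/\ip{\supp\mu_0^2})$, this shows that
$\supp\mu_0^2$ generates $\Gamma_0$. This set also contains $1$. So we can choose $k$ such that
$\supp\zeta\subset\supp\mu_0^{2k}$ and $1-\lambda^{2k}>\kappa$.
Choose a rational $\epsilon>0$ so small that $\mu_0^{2k}+\epsilon\zeta$ is a probability measure
with the same support as $\mu_0^{2k}$, and that $1-\lambda^{2k}-\epsilon/4>\kappa$.
Then there are a rational $\tau\in(0,1)$ and a real $z\in(\frac18,\frac14)$ such that
$\kappa=\tau(1-\lambda^{2k}-\epsilon z)$. Put
\[
\mu=(1-\tau)+\tau(\mu_0^{2k}+\epsilon\zeta).
\]

Let $y\in[\frac18,\frac14]$, and let $H=\ip{h_1,\ldots,h_r\mid\mathcal R}$ be any group in which
$h_1,\ldots,h_d$ are the given generators of a copy of $H_y$. Let $\Gamma$ be the quotient of
$\Gamma_0$ by the relations $\mathcal R(g_1,\ldots,g_r)$. We claim that $\Gamma$ is infinite and
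\begin{equation}\label{eq:exact}
\kappa(\Gamma,\mu)=\tau(1-\lambda^{2k}-\epsilon y).
\end{equation}
In a representation of $\Gamma$ without non-zero invariant vectors, one has
$\mu_0^{2k}\le\lambda^{2k}$ by Proposition~\ref{prop:flat}(1), and $\zeta\le y$ by
Proposition~\ref{prop:top}. Conversely, apply Proposition~\ref{prop:flat}(2) to the images
of the $h_i$ in a faithful representation of $\Cst H\supset\Cst H_y$.
The resulting representation factors through $\Gamma$ and has infinite image.
In it $\mu_0^{2k}=\lambda^{2k}$, so there are no non-zero invariant vectors, and
$\max\spec\zeta=y$. This proves the claim.

Taking $y=z$ and $H=H_z$, with $h_{d+1}=h_{d+2}=1$, we get $\kappa(\Gamma,\mu)=\kappa$.
If $\kappa$ is left-c.e., then the rationals greater than $z$ can be enumerated, so $H_z$ is
recursively presented. In this case we take for $H$ a finitely presented group on two generators
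$h_{d+1},h_{d+2}$ which contains $H_z$. Then $\mathcal R$ can be chosen finite, and $\Gamma$ is
finitely presented.

Suppose that $\Delta_\mu^2-\kappa\Delta_\mu=\sum_i\xi_i^*\xi_i$ in $\IR[\Gamma]$.
Consider the set of real $t$ for which $\Delta_\mu^2-t\Delta_\mu$ has such an expression, with the
same number of terms and with supports inside the same finite set. This set is semialgebraic
over $\IQ$ and its maximum is $\kappa$. Hence $\kappa$ is algebraic. So for transcendental
$\kappa$, the element $\Delta_\mu^2-\kappa\Delta_\mu$ is not a sum of squares.

For algebraic $\kappa$ we use the halting problem, as is done for free algebras in \cite{msz}.
Now $z$ is algebraic. For a Turing machine $M$, put $y_M=z+2^{-N}(\frac14-z)$ if $M$ halts at
step $N$, and $y_M=z$ if $M$ never halts. These numbers are computable uniformly in $M$.
So the free product of all the $H_{y_M}$ has a recursive presentation. Apply to it the explicit
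two-generator embedding of \cite{hnn}, and then Higman's theorem. This embeds all the $H_{y_M}$
in one finitely presented group on two generators, by words computable from $M$.
Thus we can compute from $M$ a finite presentation of a group $\Gamma_M$ which satisfies
\eqref{eq:exact} with $y=y_M$.

If $M$ halts, then $\kappa(\Gamma_M,\mu)<\kappa$, and $\Delta_\mu^2-\kappa\Delta_\mu$ is not a
sum of squares in $\IR[\Gamma_M]$. The set of $M$ for which it is a sum of squares is computably
enumerable. Indeed, an identity involves finitely many words and finitely many consequences of
the relations. Once these are fixed, the existence of real coefficients is decidable by Tarski's theorem.
The set of non-halting machines is not computably enumerable. So for some non-halting $M$ there
is no such identity, although $\kappa(\Gamma_M,\mu)=\kappa$. We take $\Gamma=\Gamma_M$.

It remains to make the measure uniform. Let $C=(\IZ/2)^N$ with $N$ large, and choose an integer
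$l\in[2^{N-1},2^N]$ such that $l\mu$ is integer valued. For $g\in\supp\mu$, choose subsets
$C_g=C_{g^{-1}}\subset C$ of size $l\mu(g)$, on each of which every non-trivial character of $C$ has
average less than $1-\kappa$ in modulus. Random subsets will do, by Hoeffding's inequality and
a union bound over the $2^N$ characters. Let $\mu'$ be the uniform measure on the symmetric set
\[
\{(g,c):g\in\supp\mu,\ c\in C_g\}\subset\Gamma\times C .
\]
It acts as $\mu$ where $C$ acts trivially, and with norm less than $1-\kappa$ where $C$ acts by
a non-trivial character. In particular every $\mu'$-fixed vector is invariant, so the support
of $\mu'$ generates $\Gamma\times C$, and $\kappa(\Gamma\times C,\mu')=\kappa$.
A sum of squares for $\Delta_{\mu'}^2-\kappa\Delta_{\mu'}$ would project to one for
$\Delta_\mu^2-\kappa\Delta_\mu$. Thus $(\Gamma\times C,\mu')$ has all the required properties.
\end{proof}

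\begin{thebibliography}{HNN49}
\bibitem[BN20]{bn} U. Bader and P. W. Nowak;
\emph{Group algebra criteria for vanishing of cohomology.}
J. Funct. Anal. \textbf{279} (2020), 108730.

\bibitem[BS23]{bs23} U. Bader and R. Sauer;
\emph{Higher Kazhdan property and unitary cohomology of arithmetic groups.}
Preprint, 2023.

\bibitem[BS25]{bs25} U. Bader and R. Sauer;
\emph{Higher property T and below-rank phenomena of lattices.}
arXiv:2511.20192.

\bibitem[BHV08]{bhv} B. Bekka, P. de la Harpe, and A. Valette;
\emph{Kazhdan's property $(\mathrm{T})$.}
Cambridge University Press, 2008.

\bibitem[BO24]{bo} C. Bodart and D. Osin;
\emph{Finitely presented groups with transcendental spectral radius.}
arXiv:2404.17840.

\bibitem[Bo74]{borel} A. Borel;
\emph{Stable real cohomology of arithmetic groups.}
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 235--272.

\bibitem[Br82]{brown} K. S. Brown;
\emph{Cohomology of groups.}
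Graduate Texts in Mathematics, 87. Springer, 1982.

\bibitem[CK23]{ck} P.-E. Caprace and M. Kassabov;
\emph{Tame automorphism groups with property $(\mathrm{T})$ and alternating quotients.}
Trans. Amer. Math. Soc. \textbf{376} (2023).

\bibitem[DS02]{ds} W. Dicks and T. Schick;
\emph{The spectral measure of certain elements of the complex group ring of a wreath product.}
Geom. Dedicata \textbf{93} (2002), 121--137.

\bibitem[DJ02]{dj} J. Dymara and T. Januszkiewicz;
\emph{Cohomology of buildings and their automorphism groups.}
Invent. Math. \textbf{150} (2002), 579--627.

\bibitem[EJ10]{ej} M. Ershov and A. Jaikin-Zapirain;
\emph{Property $(\mathrm{T})$ for noncommutative universal lattices.}
Invent. Math. \textbf{179} (2010), 303--347.

\bibitem[FNT14]{fnt} T. Fritz, T. Netzer, and A. Thom;
\emph{Can you compute the operator norm?}
Proc. Amer. Math. Soc. \textbf{142} (2014), 4265--4276.

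\bibitem[Gr14]{grabowski} {\L}. Grabowski;
\emph{On Turing dynamical systems and the Atiyah problem.}
Invent. Math. \textbf{198} (2014), 27--69.

\bibitem[Hi61]{higman} G. Higman;
\emph{Subgroups of finitely presented groups.}
Proc. Roy. Soc. London Ser. A \textbf{262} (1961), 455--475.

\bibitem[HNN49]{hnn} G. Higman, B. H. Neumann, and H. Neumann;
\emph{Embedding theorems for groups.}
J. London Math. Soc. \textbf{24} (1949), 247--254.

\bibitem[KKN21]{kkn} M. Kaluba, D. Kielak, and P. W. Nowak;
\emph{On property $(\mathrm{T})$ for $\mathrm{Aut}(F_n)$ and $\mathrm{SL}_n(\IZ)$.}
Ann. of Math. (2) \textbf{193} (2021), 539--562.

\bibitem[KP24]{kp} M. Kassabov and I. Pak;
\emph{Monotone parameters on Cayley graphs of finitely generated groups.}
arXiv:2404.10870.

\bibitem[LN26]{ln} A. L\'opez Neumann and P. W. Nowak;
\emph{Cocycles and positive functionals in higher cohomology.}
arXiv:2603.21431.

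\bibitem[MSZ23]{msz} A. Mehta, W. Slofstra, and Y. Zhao;
\emph{Positivity is undecidable in tensor products of free algebras.}
arXiv:2312.05617.

\bibitem[MN23]{mn} P. Mizerka and P. W. Nowak;
\emph{On order units in the augmentation ideal.}
arXiv:2301.07590.

\bibitem[NT15]{nt} T. Netzer and A. Thom;
\emph{Kazhdan's property $(\mathrm{T})$ via semidefinite optimization.}
Exp. Math. \textbf{24} (2015), 371--374.

\bibitem[Oz16]{ozawa} N. Ozawa;
\emph{Noncommutative real algebraic geometry of Kazhdan's property $(\mathrm{T})$.}
J. Inst. Math. Jussieu \textbf{15} (2016), 85--90.

\bibitem[Sc76]{schmidt} W. M. Schmidt;
\emph{Equations over finite fields. An elementary approach.}
Lecture Notes in Mathematics, 536. Springer, 1976.

\bibitem[Sh00]{shalom} Y. Shalom;
\emph{Rigidity of commensurators and irreducible lattices.}
Invent. Math. \textbf{141} (2000), 1--54.
\end{thebibliography}
\end{document}
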